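\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Cl}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem*{Def*}{Definition}
\newtheorem*{Rem*}{Remark}

\title{Short subdivisions in locally symmetric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\"odl and Szemer\'edi conjectured that some graphs with $n$ vertices and bounded maximum degree have size-Ramsey number at least $n^{1+\varepsilon}$. We prove the conjectured bound for host graphs which look locally like Cayley graphs. Let $H^q$ be the graph obtained from $H$ by replacing every edge with a path of length $q$. We construct a bounded degree graph $H$ on $n$ vertices such that every host of this kind which contains $H^q$ has degree at least $n^{2/(3q)-o(1)}$, however many vertices it has. The exponent is exact: for every bounded degree graph $H$ on $n$ vertices, $H^q$ lies in a Cayley graph of degree $n^{2/(3q)+o(1)}$. For arbitrary hosts the conjecture remains open.
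\end{abstract}

\section{Introduction}

How sparse can a graph $G$ be if every coloring of its edges with $r$ colors produces a monochromatic copy of a given graph $H$? When $G$ has this property we write $G\to(H)_r$ and call $G$ a \emph{host} for $H$. Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS} proposed to measure a host by its number of edges, which leads to the $r$-\emph{size-Ramsey number}
\[\hat R_r(H)=\min\{|E(G)| : G\to(H)_r\}.\]
One can also minimize the maximum degree of the host. It is not known whether the resulting degree Ramsey number \cite{KMW} is bounded in terms of $r$ and the maximum degree of $H$; see \cite{CM,HMR}.

Size-Ramsey numbers are linear in the number of vertices for paths \cite{Beck}, bounded degree trees \cite{FP} and cycles \cite{HKL}, and also for powers of paths and of bounded degree trees \cite{Berger,Clemens}. R\"odl and Szemer\'edi \cite{RS} found graphs of maximum degree three for which this fails. They conjectured that for every $D\ge3$ there is an $\varepsilon>0$ such that the largest size-Ramsey number of an $n$-vertex graph of maximum degree $D$ lies between $n^{1+\varepsilon}$ and $n^{2-\varepsilon}$. The upper bound was proved by Kohayakawa, R\"odl, Schacht and Szemer\'edi \cite{KRSS}, and has since been improved (see \cite{Cont} and the references there). The best published lower bound is $n\exp(c\sqrt{\log n})$, due to Tikhomirov \cite{Tikh}. Conlon's recent survey \cite{Conlon} lists the polynomial lower bound as a key open problem.

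\subsection{Lower bounds for short subdivisions}

Let $H^q$ denote the graph obtained from $H$ by replacing each edge with a path of length $q$, so that $H^1=H$, and let $H$ have $n$ vertices and bounded degree. Dragani\'c, Krivelevich and Nenadov \cite{DKN2} proved Pak's conjecture \cite{Pak} that the size-Ramsey number of $H^q$ is linear once $q$ is logarithmic in $n$. For constant $q\ge 2$ they showed in \cite{DKN} that $\hat R_r(H^q)=O(n^{1+1/q})$, sharpening a result of Kohayakawa, Retter and R\"odl \cite{KRR}. The paper \cite{KRR} also has a polynomial lower bound, but it concerns graphs which contain $H^q$ for all $H$ at once. How tight the upper bound is for a single graph was asked in \cite{LPY}.

The difficulty is that the host may be tailored to $H$. There are many more graphs with $n^{1+\varepsilon}$ edges than there are choices for $H$, so a union bound over hosts is of no use. In this paper we overcome this for hosts with local symmetry. We do not prove the conjecture of R\"odl and Szemer\'edi for arbitrary hosts.

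Suppose that the neighbors of every vertex $x$ of a graph are numbered as $x\cdot1,\dots,x\cdot\deg(x)$. A walk from $x$ is then described by a word $w$, and we write $x\cdot w$ for its last vertex.

\begin{Def*}
A finite or infinite graph $Y$ of maximum degree at most $d$ is $(d,M,\ell)$-\emph{symmetric} if we can number the neighbors of each vertex, and give each vertex one of $M$ \emph{types}, so that the following holds whenever $x$ and $y$ have the same type.
\begin{itemize}
\item[(1)] $\deg(x)=\deg(y)$, and $x\cdot s$ and $y\cdot s$ have the same type for every $s\le\deg(x)$.
\item[(2)] For every word $w$ of length at most $\ell$, we have $x\cdot w=x$ if and only if $y\cdot w=y$.
\end{itemize}
\end{Def*}

A Cayley graph of degree $d$, over any group, is $(d,1,\ell)$-symmetric for all $\ell$. More generally, a free group action with $M$ orbits gives $M$ types. No automorphisms are required, however. Every graph with maximum degree less than $d$ and girth greater than $\ell$ is a subgraph of a $(d,1,\ell)$-symmetric graph: color its edges properly with $d$ colors, attach trees until every vertex sees every color, and number the neighbors by color. Up to a change of parameters, the class is also closed under powers, strong products and blow-ups. Powers and blow-ups of sparse expanders are the hosts behind many of the linear upper bounds, such as those in \cite{Berger,Clemens}.

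The $q$-th \emph{power} of $Y$ joins two vertices when their distance in $Y$ is at most $q$. If $Y$ contains $H^q$, then its $q$-th power contains $H$. Our main result is the following.

\begin{Th}\label{main}
There is a constant $c>0$ such that for every large $n$ there is a connected graph $H$ on $n$ vertices, of maximum degree at most $32$, with the following property. For all $d,M,q\ge1$, if the $q$-th power of a $(d,M,3q)$-symmetric graph contains $H$, then
\[M d^{3q/2}\ge \frac{cn}{\log^3 n}.\]
\end{Th}

This gives the bound conjectured by R\"odl and Szemer\'edi for locally symmetric hosts. The host may have linearly many exceptional vertices, for instance those of large degree.

\begin{Cor}\label{ramsey}
Let $H$ be as in Theorem \ref{main} and let $G\to(H^q)_2$. Suppose that after deleting at most $n/40$ vertices, $G$ becomes a subgraph of a $(d,M,3q)$-symmetric graph. Then $Md^{3q/2}\ge cn/\log^3n$. In particular, if $G$ is itself $(d,1,3q)$-symmetric for some $d$, then
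\[|E(G)|\ge n^{1+2/(3q)-o(1)}.\]
There is also a graph $H_0$ on $31n$ vertices, of maximum degree three, for which the same statements hold for hosts of $H_0^q$, with $9q$ in place of $q$ in the symmetry assumptions and in the bounds.
\end{Cor}

Theorem \ref{main} allows $q$ to grow with $n$. It shows that a Cayley graph of constant degree $d$ can contain $H^q$ only if $q\ge(2/3-o(1))\log_d n$. For these hosts, therefore, the logarithmic length in Pak's conjecture is necessary.

Our second result shows that the exponent in Theorem \ref{main} cannot be improved.

\begin{Th}\label{upper}
Let $D,g\ge3$ and $\varepsilon>0$, and let $n$ be large. Every graph with at most $n$ vertices, maximum degree at most $D$ and girth at least $g$ is a subgraph of a Cayley graph of degree at most $n^{2/g+\varepsilon}$.
\end{Th}

Since $H^q$ has girth at least $3q$, the two theorems together give an exact exponent, which does not depend on the degree of $H$.

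\begin{Cor}
Fix $D\ge32$ and $q\ge1$. Let $f(n)$ be the least $d$ such that, for every $n$-vertex graph $H$ of maximum degree at most $D$, some Cayley graph of degree at most $d$ contains $H^q$. Then $f(n)=n^{2/(3q)+o(1)}$.
\end{Cor}

\begin{Rem*}
Theorem \ref{upper} is about containment only. Its Cayley graph may be infinite, and we do not claim that it is a host. It does mark a limit of the method of \cite{RS,Tikh}, which shows that a vertex in a graph of small degree can play the role of only a few vertices of $H$. In a Cayley graph every vertex plays every role, so for $H^q$ no such statement holds beyond degree $n^{2/(3q)+o(1)}$.
\end{Rem*}

Cayley graphs of polynomial order can be ruled out by a union bound, as there are few groups of a given order. This does not work for Cayley graphs of arbitrary order, or for graphs which are only locally symmetric. For vertex-transitive graphs of arbitrary order, Tikhomirov's argument gives degree $\exp(c\sqrt{\log n})$. In the other direction, Osajda \cite{Osajda}, following Gromov \cite{Gromov03}, embedded bounded degree graphs whose girth is large and proportional to their diameter into Cayley graphs of bounded degree. This is why our graph $H$ is built from triangles.

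As in \cite{RS,Tikh}, we prove the lower bound by showing that an embedding yields a short description of a random graph. The idea of deriving long cycles from short ones is modeled on Higman's embedding theorem \cite{Higman}, and fillings of polylogarithmic overhead appear in the work of Freedman and Hastings \cite{FH}. The exponent $3/2$ comes from a count resembling the double pyramid argument of S\'os, Erd\H{o}s and Brown \cite{SEB}. Theorem \ref{upper} is a version for graphs of Gromov's theorem that random groups of density below $1/2$ do not collapse \cite{Gromov93}. We borrow the treatment of multiplicities from Ollivier's proof of that theorem \cite{Ollivier}, and the use of the local lemma from \cite{Osajda}. In place of the usual local-to-global principle for hyperbolic groups we use planar separators.

\medskip
\noindent\textbf{Notation.} We write $[d]=\{1,\dots,d\}$ and $\log$ for the natural logarithm. A \emph{step} of a walk is one traversal of an edge. A walk \emph{backtracks} if some step is immediately followed by its reverse; for a closed walk we read the steps cyclically. Two walks with the same ends are \emph{homotopic} if one can be turned into the other by inserting and deleting closed subwalks of length two or three.

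\section{Preliminaries}

We need two standard tools. The first is a form of the Lov\'asz local lemma (see \cite{AS}), and the second is the bounded degree case of a theorem of Lipton and Tarjan \cite{LT}.

\begin{Lemma}\label{lll}
Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that for every event $B$, the probabilities of the events which share a variable with $B$, including $B$, sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{Lemma}

\begin{Lemma}\label{separator}
For every $\eta>0$ there is a $K$ such that every planar graph with $N$ vertices and maximum degree at most three can be split into components of at most $K$ vertices by deleting at most $\eta N$ edges.
\end{Lemma}

We now turn to symmetric graphs. Let $Y$ be $(d,M,\ell)$-symmetric with $\ell\ge2$. The \emph{base} of $Y$ is the following table. For each type $i$ and each $s\in[d]$, it records whether $x\cdot s$ exists for vertices $x$ of type $i$. If so, it also records the type of $x\cdot s$ and the number $\bar s$ with $(x\cdot s)\cdot\bar s=x$. By (1) and (2), these do not depend on the choice of $x$.

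The \emph{route} of a walk is the pair consisting of the type of its first vertex and its word. The base determines which pairs are routes, the type at which a route ends, and how routes are concatenated and reversed.

\begin{Lemma}\label{power}
If $d\ge2$ and $Y$ is $(d,M,3q)$-symmetric, then its $q$-th power is $(2d^q,M,3)$-symmetric.
\end{Lemma}

\begin{proof}
Keep the types. Let $u,w$ be words of length at most $q$. Then $x\cdot u=x\cdot w$ exactly when $u$ followed by the reverse of $w$ gives a closed walk at $x$, so this depends only on the type of $x$. Name each neighbor of $x$ in the power by the first word which reaches it, with words ordered by length and then lexicographically. The list of names depends only on the type of $x$ and has at most $2d^q$ entries, and we number the neighbors according to this list. Condition (1) is clear. A word of length at most three in the power expands to a word of length at most $3q$ in $Y$, in a way that depends only on the initial type, which gives (2).
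\end{proof}

\begin{Def}
Let $Y$ be $(d,M,3)$-symmetric, and let $\mathcal R$ be a set of routes of triangles in $Y$. Two routes are $\mathcal R$-\emph{equivalent} if one can be turned into the other by inserting and deleting subroutes which either belong to $\mathcal R$ or consist of a step followed by its reverse. A route is \emph{null} if it is $\mathcal R$-equivalent to an empty route. We call $\mathcal R$ \emph{complete} if the route of every triangle in $Y$ is null.
\end{Def}

\begin{Rem}\label{sound}
This equivalence depends only on $\mathcal R$ and the base, and it respects concatenation and reversal. Cyclic shifts of a null route are null. If $\mathcal R$ is complete, then homotopic walks in $Y$ have equivalent routes. Finally, let $Y'$ be any $(d,M,3)$-symmetric graph with the same base in which all routes of $\mathcal R$ are closed, for example $Y$ itself. Then equivalent routes, followed from the same vertex of $Y'$, end at the same vertex.
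\end{Rem}

There may be of the order of $Md^2$ routes of triangles. The next lemma says that far fewer are needed to derive all of them.

\begin{Lemma}\label{few}
Every $(d,M,3)$-symmetric graph $Y$ has a complete set $\mathcal R$ with $|\mathcal R|\le3Md^{3/2}$.
\end{Lemma}

\begin{proof}
Start with $\mathcal R=\varnothing$. While some triangle has a route which is not null, add that route to $\mathcal R$. We track the number of equivalence classes into which the routes of length two fall. This number starts at no more than $Md^2$ and never increases.

Suppose that we add the route of the triangle $(a,b,p,a)$, and that $t$ earlier members of $\mathcal R$ begin with the same type and the same first letter. Followed from $a$, they give triangles $(a,b,p_j,a)$ for $j\in[t]$, where $p,p_1,\dots,p_t$ are distinct. Let $P_j$ and $Q_j$ be the routes of the walks $(p,a,p_j)$ and $(p,b,p_j)$.

Since the route of $(a,b,p_j,a)$ is null, $P_j$ is equivalent to $Q_j$ if and only if the route of $(a,b,p,a)$ is null. So $P_j$ and $Q_j$ are inequivalent before the addition and equivalent after it. Moreover, $P_1,\dots,P_t$ lead from $p$ to different vertices, so by Remark \ref{sound} they remain pairwise inequivalent. The number of classes therefore drops by at least $t$.

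For each of the at most $Md$ routes $z$ of length one, let $e_z$ be the number of members of the final set $\mathcal R$ which begin with $z$. We have shown that $\sum_z\binom{e_z}{2}\le Md^2$, and hence $\sum_{z:\,e_z\ge1}(e_z-1)^2\le2Md^2$. By the Cauchy--Schwarz inequality,
\[|\mathcal R|=\sum_z e_z\le Md+\sqrt{Md\cdot2Md^2}\le3Md^{3/2}.\qedhere\]
\end{proof}

\section{The Proofs}

We begin by constructing the candidates for $H$. Each consists of a de Bruijn graph and five permutations of its vertices, together with triangles which tie every permutation edge to a path in the de Bruijn graph.

Let $m$ be large and put
\[k=2^m,\qquad V=\{0,1\}^m,\qquad T=5m(m+1)^2.\]
The two \emph{shifts} of $v=v_1\dots v_m\in V$ are $v_2\dots v_m0$ and $v_2\dots v_m1$. For $v,w\in V$, the \emph{canonical sequence} from $v$ to $w$ consists of the vertices $v_{j+1}\dots v_mw_1\dots w_j$ for $j=0,\dots,m$. Each of its terms after the first is a shift of the previous one.

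\begin{Def}
A tuple $\pi=(\pi_1,\dots,\pi_5)$ of permutations of $V$ is \emph{good} if for all $i\in[5]$, $0\le j\le m$ and $z\in V$, there are fewer than $m$ vertices $v$ such that $z$ is term number $j$ of the canonical sequence from $v$ to $\pi_i(v)$.
\end{Def}

\begin{Lemma}\label{good}
At least half of the $(k!)^5$ tuples are good.
\end{Lemma}

\begin{proof}
Choose $\pi$ uniformly at random and fix $i,j,z$. The condition on $v$ says that $v\in A$ and $\pi_i(v)\in B$, for certain sets with $|A|=2^j$ and $|B|=2^{m-j}$. The probability that at least $m$ vertices satisfy it is at most $\binom{|A|}{m}(|B|/k)^m\le1/m!$. We are done, as $5(m+1)2^m/m!$ tends to zero.
\end{proof}

Fix a good tuple $\pi$. Let $F$ be the graph on $V$ in which each $v$ is joined to its two shifts and to $\pi_1(v),\dots,\pi_5(v)$, with loops and repeated edges ignored. Its maximum degree is at most $14$.

Erase the loops from the canonical sequence from $v$ to $\pi_i(v)$. This leaves a path $P_{i,v}$ from $v$ to $\pi_i(v)$, each step of which goes from a vertex to one of its shifts. If $P_{i,v}$ has at least two edges, then together with the edge $v\pi_i(v)$ it forms a cycle $C_{i,v}$ on at most $m+1$ vertices. Since $\pi$ is good, each vertex lies on at most $5m(m+1)$ of these cycles, so each cycle meets fewer than $T$ others. We can thus greedily assign a \emph{level} in $[T]$ to each cycle, so that cycles with the same level are vertex-disjoint.

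Now define $H_\pi$ on the vertex set $V\times[T]$ by taking the following edges:
\begin{itemize}
\item a copy of $F$ on $V\times\{j\}$, for each $j\in[T]$;
\item the edges $(v,j)(v,j+1)$, for all $v\in V$ and $j<T$;
\item the edges $(u,j)(v,j+1)$, for all $j<T$ and all $uv\in E(F)$ with $u$ lexicographically before $v$;
\item for each cycle $C_{i,v}$ of level $j$, the chords of a zigzag triangulation of its copy in $V\times\{j\}$, so that each vertex of the cycle gets at most two chords.
\end{itemize}
The graph $H_\pi$ is connected and has maximum degree at most $14+2+14+2=32$. We identify $V$ with $V\times\{1\}$.

\begin{Lemma}\label{homotopy}
For all $i$ and $v$, the path $P_{i,v}$ is homotopic in $H_\pi$ to the single step from $v$ to $\pi_i(v)$, or to the empty walk if $\pi_i(v)=v$.
\end{Lemma}

\begin{proof}
If $P_{i,v}$ has at most one edge, then the two walks coincide. Otherwise let $j$ be the level of $C_{i,v}$. Each square between two consecutive copies of an edge of $F$ is split into two triangles. So any walk in $V\times\{1\}$ is homotopic to the walk which climbs to $V\times\{j\}$, follows its copy there, and descends. In $V\times\{j\}$ the two walks in question together form a triangulated cycle, so they are homotopic.
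\end{proof}

\subsection{Proof of Theorem \ref{main}}

Most of the work is in the case $q=1$. We will see that $\pi$ can be recovered from an embedding of $H_\pi$ without recording where any vertex outside $V$ is mapped.

\begin{Lemma}\label{count}
For large $m$ there is a good tuple $\pi$ such that $H_\pi$ is not a subgraph of any $(d,M,3)$-symmetric graph with $Md^{3/2}\le k/100$.
\end{Lemma}

\begin{proof}
Suppose not. For each good $\pi$, fix such a graph $Y$, an embedding $\varphi$ of $H_\pi$ into $Y$, and a complete set $\mathcal R$ given by Lemma \ref{few}. Fix also a vertex $v_0\in V$, the same for all $\pi$. The \emph{code} of $\pi$ consists of:
\begin{itemize}
\item[(a)] the numbers $d$ and $M$, and the type of $\varphi(v_0)$;
\item[(b)] the base of $Y$;
\item[(c)] the set $\mathcal R$;
\item[(d)] seven numbers for each $v\in V$. As $v'$ runs through the two shifts of $v$ and then through $\pi_1(v),\dots,\pi_5(v)$, we record the $s\in[d]$ with $\varphi(v)\cdot s=\varphi(v')$, or $0$ if $v'=v$.
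\end{itemize}

\begin{Cl}
Different good tuples have different codes.
\end{Cl}

Let $\pi$ and $\pi'$ have the same code, with embeddings $\varphi$ into $Y$ and $\varphi'$ into $Y'$. By (d), a walk in $V$ which only uses shifts has the same word under $\varphi$ and under $\varphi'$. Every vertex can be reached from $v_0$ by such a walk. By (a) and (b), it follows that $\varphi(v)$ and $\varphi'(v)$ have the same type for all $v\in V$.

Fix $i$ and $v$. Let $u$ be the word of $\varphi(P_{i,v})$, where the path is the one defined from $\pi$. Let $s$ be the number recorded in (d) for $v$ and the $i$-th permutation, with $0$ read as the empty word. The path $P_{i,v}$ only uses shifts, so in $Y'$ we have
\[\varphi'(v)\cdot u=\varphi'(\pi_i(v))\qquad\text{and}\qquad\varphi'(v)\cdot s=\varphi'(\pi'_i(v)).\]
By Lemma \ref{homotopy} and the completeness of $\mathcal R$ for $Y$, the words $u$ and $s$ give $\mathcal R$-equivalent routes from the type of $\varphi(v)$. By (b) and (c), Remark \ref{sound} applies to $Y'$, so $\varphi'(v)\cdot u=\varphi'(v)\cdot s$. As $\varphi'$ is injective, $\pi_i(v)=\pi_i'(v)$. This proves the claim.

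\begin{Cl}
There are at most $k^{4.8k}$ codes.
\end{Cl}

There are at most $k^3$ choices for (a). Since $Md\le k/100$, there are at most $(Md+1)^{Md}\le k^{k/100}$ choices for (b). The set $\mathcal R$ has at most $3k/100$ members, each one of at most $Md^3\le k^2$ routes, which leaves at most $(k^2+1)^{3k/100}\le k^{k/10}$ choices for (c). Finally, $d+1\le k^{2/3}$, so there are at most $k^{14k/3}$ choices for (d). The claim follows, because $1/100+1/10+14/3<4.8$.

By Lemma \ref{good} there are at least $(k/e)^{5k}/2>k^{4.8k}$ good tuples, which contradicts the two claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m$ be the largest integer with $kT\le n$, so that $k=\Omega(n/\log^3n)$. Take $\pi$ from Lemma \ref{count}. Obtain $H$ from $H_\pi$ by attaching a path with $n-kT$ new vertices to a vertex of $V\times\{T\}$. Such a vertex has degree at most $31$ in $H_\pi$, so $H$ has maximum degree at most $32$.

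Suppose that the $q$-th power of a $(d,M,3q)$-symmetric graph contains $H$. Clearly $d\ge2$. By Lemma \ref{power} this power is $(2d^q,M,3)$-symmetric, so Lemma \ref{count} gives $M(2d^q)^{3/2}>k/100$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ramsey}]
Let $Z$ be the set of deleted vertices. Color the edges of $G$ which meet $Z$ red, and all others blue. The graph $H^q$ has at least $n-1$ edges and maximum degree at most $32$, so it has no vertex cover of size at most $n/40$. Hence its monochromatic copy is blue and avoids $Z$, and Theorem \ref{main} applies. A $(d,1,3q)$-symmetric graph is regular, so we may take $d$ to be its degree. If it contains $H^q$, then it has at least $nd/2\ge n^{1+2/(3q)-o(1)}$ edges.

To obtain $H_0$, replace each vertex of $H$ by a complete binary tree of depth four, and attach the edges of $H$ to the $16$ leaves, at most two to a leaf. Roots of adjacent trees are at distance at most nine. So if a graph contains $H_0^q$, then its $9q$-th power contains $H$, and the same argument applies.
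\end{proof}

\subsection{Proof of Theorem \ref{upper}}

Let $F$ be the graph which we want to embed. We may assume that it is connected, since its components can be joined without creating cycles while raising $D$ by at most two. Put $d=\lfloor n^{2/g+\varepsilon}/2\rfloor$. Choose constants as follows:
\begin{itemize}
\item $\delta\in(0,1)$ is so small that $\kappa:=(1-\delta)g/2$ satisfies $d^\kappa\ge n^{1+\delta}$ for large $n$;
\item $\eta$ satisfies $0<\eta<\delta/(2+2\kappa)$;
\item $K$ is given by Lemma \ref{separator} for this $\eta$.
\end{itemize}
For a nonempty set $E$ of at most $K$ edges of $F$, let $c(E)$ be the least number of connected subgraphs of $F$, with at most $K$ edges each, which together cover $E$.

\begin{Lemma}\label{letters}
For large $n$, the edges of $F$ can be given letters from $[d]$ so that every nonempty set $E$ of at most $K$ edges carries at least $|E|-\kappa(c(E)-1)$ different letters.
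\end{Lemma}

\begin{proof}
Choose the letters uniformly and independently, and let $B_E$ be the event that $E$ violates the condition. Expose the letters of $E$ one at a time. If $B_E$ occurs, then more than $\kappa(c(E)-1)$ of them repeat an earlier letter, and each does so with conditional probability at most $K/d$. Hence $B_E$ has probability $O(1/d)$ if $c(E)=1$, and $O(n^{-(1+\delta)(c(E)-1)})$ otherwise.

Since $F$ has bounded degree, a given edge belongs to $O(n^{j-1})$ sets $E$ with $c(E)=j$, for each $j\le K$. So the events which involve a given edge have total probability $O(1/d+n^{-\delta})=o(1)$. Each event involves at most $K$ edges, and Lemma \ref{lll} applies.
\end{proof}

Fix such letters and orient the edges of $F$ arbitrarily. A step along an edge with letter $s$ has \emph{label} $s$ if it follows the orientation, and $s^{-1}$ otherwise. Let $\Gamma$ be the group generated by the $d$ letters, subject to the relations that the label of every closed walk in $F$ is trivial. Fix a vertex of $F$, and map each $v\in V(F)$ to the element of $\Gamma$ represented by the label of any walk from that vertex to $v$. This map is well defined, and the images of adjacent vertices differ by a letter or its inverse. If it is injective, then it embeds $F$ in a Cayley graph of degree at most $2d$, and we are done.

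Suppose then that two vertices $a\ne b$ have the same image. We will derive a contradiction from the following dual form of a van Kampen diagram (see \cite{LS}).

\begin{Def}
A \emph{picture} consists of a walk $W_0$ from $a$ to $b$, finitely many closed walks $W_1,\dots,W_t$, and a perfect matching on the steps of all these walks, with the following properties.
\begin{itemize}
\item Matched steps have mutually inverse labels.
\item The walks can be drawn as disjoint discs in the plane, with the steps of each walk marked in counterclockwise order on the boundary of its disc, so that matched steps are joined by disjoint arcs outside the discs.
\end{itemize}
\end{Def}

A picture exists. Indeed, the label $w$ of a walk from $a$ to $b$ is trivial in $\Gamma$, so some word $w\prod_j u_jr_ju_j^{-1}$ cancels freely, where each $r_j$ is the label of a closed walk. Write this word along a line, and draw the cancellations as disjoint arcs above the line. Join the letters of each $u_j$ to those of $u_j^{-1}$ by nested arcs below the line. Now thicken the segments occupied by $w$ and by the $r_j$ into discs just below the line. After concatenating the arcs, discarding closed curves and reflecting if necessary, we have a picture.

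From now on we fix a picture with the least possible number $N$ of steps. As $a\ne b$, we have $N>0$.

\begin{Lemma}\label{reduced}
No two matched steps run along the same edge of $F$, and none of the walks $W_0,\dots,W_t$ backtracks.
\end{Lemma}

\begin{proof}
Suppose that two matched steps run along the same edge. Their labels are inverse, so they are a step $e$ and its reverse $\bar e$. If they lie in different walks, write these as $AeB$ and $\bar eC$, where the second is one of the closed walks. Merge the two discs along the arc between $e$ and $\bar e$, obtaining a disc for the walk $ACB$. If they lie in the same walk $AeC\bar eB$, delete their arc and cut the disc along a chord from $e$ to $\bar e$. This gives discs for $AB$ and for the closed walk $C$. In both cases we get a picture with fewer steps, which is impossible.

Suppose next that a step is immediately followed by its reverse. By the above, these two steps are not matched to each other. Delete both, and join their arcs into one. The two former partners have mutually inverse labels, so again we get a picture with fewer steps.
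\end{proof}

A set $X$ of steps of the picture splits into maximal \emph{runs} of consecutive steps. A run is \emph{closed} if it is the whole of one of $W_1,\dots,W_t$, and \emph{open} otherwise. Let $\rho(X)$ be the number of open runs, and let $u(X)$ be the number of steps in $X$ whose partner is not in $X$. The next lemma shows that a small set of steps cannot be nearly self-contained.

\begin{Lemma}\label{local}
If $1\le|X|\le K$, then $u(X)\ge\delta|X|-2\kappa(\rho(X)-1)$.
\end{Lemma}

\begin{proof}
Let $\mu(e)$ be the number of steps of $X$ along the edge $e$. In a walk which does not backtrack, two steps along the same edge enclose a cycle, so they are at least $g$ positions apart. Hence a closed run of length $\lambda$ uses each edge at most $\lambda/g$ times, and an open run of length $\lambda$ uses it at most $\lambda/g+1$ times.

Consider the components of the graph formed by the edges with $\mu(e)\ge1$. For a component $C$, let $\mu_C$ be the largest value of $\mu$ on $C$. Each run lies in a single component, so
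\[\sum_C\mu_C\le\frac{|X|}{g}+\rho(X).\]
Let $\mu^*\ge1$ be the largest of the numbers $\mu_C$. For $j\in[\mu^*]$, the set $E_j=\{e:\mu(e)\ge j\}$ is covered by the components with $\mu_C\ge j$. By Lemma \ref{letters}, it carries at least
\[|E_j|-\kappa\big(|\{C:\mu_C\ge j\}|-1\big)\]
different letters. Let $\nu(s)$ be the largest value of $\mu$ on an edge with letter $s$, so that $s$ appears on $E_j$ exactly when $j\le\nu(s)$. Summing over $j\in[\mu^*]$ and using $\kappa/g=(1-\delta)/2$, we get
\[\sum_s\nu(s)\ge|X|-\kappa\Big(\sum_C\mu_C-\mu^*\Big)\ge\frac{1+\delta}{2}|X|-\kappa(\rho(X)-1).\]

For each letter $s$ which appears, choose one edge with letter $s$ and $\mu(e)=\nu(s)$. Let $X'$ be the set of steps of $X$ along the chosen edges, so that $|X'|=\sum_s\nu(s)$. Two matched steps in $X'$ would have the same letter and hence run along the same edge, contrary to Lemma \ref{reduced}. So every step in $X'$ has its partner either in $X\setminus X'$ or outside $X$. This gives $|X'|\le|X|-|X'|+u(X)$, and the lemma follows.
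\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Form a graph on the $N$ steps of the picture by joining two steps if they are matched or consecutive in one of the walks. The picture shows that this graph is planar, and its maximum degree is at most three. By Lemma \ref{separator}, we can delete at most $\eta N$ of its edges so that it falls into components $X_1,\dots,X_p$ of at most $K$ steps each, where $p\ge1$.

A step whose partner lies in another component is an endpoint of a deleted edge, so $\sum_i u(X_i)\le2\eta N$. Every open run ends either at a deleted edge or at the last step of $W_0$, so $\sum_i\rho(X_i)\le\eta N+1$. Summing the inequality of Lemma \ref{local} over the components, we obtain
\[2\eta N\ge\delta N-2\kappa(\eta N+1-p)\ge\delta N-2\kappa\eta N.\]
Since $N>0$, this contradicts the choice of $\eta$. Therefore our map from $V(F)$ to $\Gamma$ is injective, and the proof is complete.
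\end{proof}

\end{document}
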